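\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, margin=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\setlist[enumerate,1]{label={\textnormal{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\A}{\mathbb A}
\newcommand{\pA}{\mathsf A}
\newcommand{\pB}{\mathsf B}
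\newcommand{\pC}{\mathsf C}
\newcommand{\pD}{\mathsf D}
\newcommand{\pDr}{\overline{\mathsf D}}
\newcommand{\pE}{\mathsf E}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Extremal cube-free words exist over two letters\\ but not over three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A word is \emph{extremal cube-free} if it has no nonempty factor of the form $XXX$, while every insertion of a single letter produces one. Extremal $\beta$-free words are defined in the same way for any exponent $\beta$. We show that there are exponentially many extremal cube-free binary words of every sufficiently large length; no such word was known before. We also show that there is no extremal $\beta$-free word over three or more letters when $\beta\ge3$, and none over two letters when $\beta\ge4$. This proves a conjecture of Mol, Rampersad, and Shallit, answers a question of Grytczuk, Kordulewski, and Pawlik, and decides the existence of extremal words for every alphabet and every integer exponent $\beta\ge3$. In both ranges without extremal words, the sequence of nonchalant words converges to an infinite word. None of the proofs uses a computer.
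\end{abstract}

\section{Introduction}

Let $W=W[1]\cdots W[n]$ be a word over a finite alphabet. Its \emph{factors} are the words $W[i,j]=W[i]\cdots W[j]$. A positive integer $p$ is a \emph{period} of $W$ if $W[i]=W[i+p]$ whenever both sides are defined, and the \emph{exponent} of a nonempty word is its length divided by its least period. For a real number $\beta>1$, a word is \emph{$\beta$-free} if all of its nonempty factors have exponent less than $\beta$. The $2$-free and $3$-free words are called \emph{square-free} and \emph{cube-free}. Thue~\cite{Thue1906,Thue1912} constructed an infinite square-free word over three letters and an infinite cube-free word over two letters, and these remain the two basic examples in the study of repetitions.

Grytczuk, Kordulewski, and Niewiadomski~\cite{GKN} considered square-free words which cannot be made longer by any insertion. Mol, Rampersad, and Shallit~\cite{MRS} carried the notion over to arbitrary exponents.

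\begin{definition}
An \emph{extension} of a word $W$ over an alphabet $\A$ is a word obtained by inserting one letter of $\A$ into $W$, possibly at the beginning or at the end. We call $W$ \emph{extremal $\beta$-free} if $W$ is $\beta$-free and has no $\beta$-free extension.
\end{definition}

Much is known for squares. The word $010$ is extremal over two letters. Over three letters there are infinitely many extremal square-free words~\cite{GKN}, and Mol and Rampersad~\cite{MR} found all of their lengths. Hong and Zhang~\cite{HZ} proved that there are none over $17$ or more letters. Hng and Rathke~\cite{HR} recently replaced $17$ by $5$, using a computer, which leaves only the alphabet of size $4$.

For larger exponents, the main result so far is the following.

\begin{theorem}[\cite{MRS}]
If $2<\beta\le8/3$, then there are arbitrarily long extremal $\beta$-free binary words.
\end{theorem}

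The same authors expected that such words disappear once $\beta$ is large.

\begin{conjecture}[\cite{MRS}]\label{conj:MRS}
There is a number $\alpha$ such that for every $\beta\ge\alpha$ there is no extremal $\beta$-free binary word.
\end{conjecture}

They raised the possibility that this already happens for every $\beta>8/3$. In particular, it has been open whether there is an extremal cube-free binary word; see also Przybocki~\cite{Przybocki}. For cubes, the counterpart of the four-letter problem above concerns three letters, which is one more than is needed to avoid the repetition. It was posed by Grytczuk, Kordulewski, and Pawlik.

\begin{question}[\cite{GKP}]\label{q:GKP}
Does every cube-free ternary word have a cube-free extension?
\end{question}

Extremal words are the only obstacle to a greedy procedure from~\cite{GKN,GKP}. Order the alphabet and start with the empty word. At each step, choose the rightmost position at which some letter can be inserted so that the word stays $\beta$-free, and insert the smallest such letter there. The resulting words are the \emph{$\beta$-free nonchalant words}. It is conjectured in~\cite{GKP} that for every avoidable pattern, and over every alphabet over which it is avoidable, the corresponding sequence is infinite and converges to an infinite word. For squares, this is known over five or more letters~\cite{HZ,HR}.

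Our first result shows that extremal binary words do not stop at the exponent $8/3$.

\begin{theorem}\label{thm:exist}
There is a constant $\gamma>1$ such that for every sufficiently large $n$ there are at least $\gamma^n$ extremal cube-free binary words of length $n$.
\end{theorem}

Our second result proves Conjecture~\ref{conj:MRS} with $\alpha=4$ and answers Question~\ref{q:GKP} affirmatively. The third gives convergence of the nonchalant words in the same ranges.

\begin{theorem}\label{thm:none}
Suppose that $k\ge3$ and $\beta\ge3$, or that $k=2$ and $\beta\ge4$. Then there is no extremal $\beta$-free word over an alphabet of size $k$.
\end{theorem}

\begin{theorem}\label{thm:nonchalant}
For $k$ and $\beta$ as in Theorem~\ref{thm:none}, the sequence of $\beta$-free nonchalant words over an ordered alphabet of size $k$ is infinite and converges to an infinite word.
\end{theorem}

We do not settle the case of squares over four letters. Together with~\cite{GKN,HR}, however, our results settle every other case with an integer exponent.

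\begin{corollary}
Let $\beta,k\ge2$ be integers with $(\beta,k)\ne(2,4)$. There is an extremal $\beta$-free word over $k$ letters if and only if $(\beta,k)\in\{(2,2),(2,3),(3,2)\}$.
\end{corollary}

Like~\cite{HZ,HR}, we prove non-existence by counting the insertions which create a forbidden repetition. Those papers add up separate bounds for different ranges of periods. We instead charge each such insertion to maximal repetitions of the original word, and bound these for all periods at once by the Lyndon word argument of Bannai, I, Inenaga, Nakashima, Takeda, and Tsuruta~\cite{Runs}. Our extremal words consist of a flexible middle part and two special ends, as in~\cite{GKN,MRS}. The ends are built from nested repetitions, each of which blocks one insertion. This idea goes back to the maximal words of Bean, Ehrenfeucht, and McNulty~\cite{BEM}, and is also used in~\cite{GKP}.

\section{The proof}

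A \emph{block} of a word is a maximal factor consisting of copies of a single letter. An extension \emph{lengthens} a block if it adds one more copy of that letter, and \emph{splits} a block if it inserts a different letter strictly inside it. We count extensions as words, so two insertions with the same result are counted once.

\begin{observation}\label{obs:basic}
A word $W$ of length $n$ over $k$ letters has exactly $(k-1)n+k$ extensions. For each extension $V$ there are a letter $c$ and an integer $t\ge0$ such that
\[W=Xc^tY\qquad\text{and}\qquad V=Xc^{t+1}Y,\]
where $X$ does not end with $c$ and $Y$ does not begin with $c$. Any factor of $V$ which is not a factor of $W$ contains the whole displayed block $c^{t+1}$.
\end{observation}

\begin{proof}
By moving the inserted letter $c$ to the right end of its block, we may assume that it is placed after the first $g$ letters of $W$, where $g=n$ or $W[g+1]\ne c$. Then $g$ is the length of the longest common prefix of $V$ and $W$, so different pairs $(g,c)$ of this kind give different words. The last statement holds because deleting any one letter of the block $c^{t+1}$ from $V$ gives $W$.
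\end{proof}

Call a block \emph{turning} if it has a block on each side and these two blocks have different letters. Write $\tau(W)$ for the number of turning blocks of $W$, and $\sigma(W)$ for the number of blocks of length at least $3$. Our first main lemma is a quantitative form of Theorem~\ref{thm:none}.

\begin{lemma}\label{lem:count}
Let $W$ be a $\beta$-free word over an alphabet of size $k$.
\begin{enumerate}
\item If $k\ge3$ and $\beta\ge3$, then $W$ has at least $3+\frac23\tau(W)$ extensions which are $\beta$-free.
\item If $k=2$ and $\beta\ge4$, then $W$ has at least $2+\sigma(W)$ extensions which are $\beta$-free.
\end{enumerate}
\end{lemma}

Next we describe the words used for Theorem~\ref{thm:exist}. The \emph{code} of a word over $\{a,b\}$ is the sequence of the lengths of its blocks; for example, $aababb$ has code $2112$. We refer to the terms of a code as \emph{entries}. Our codes are assembled from the \emph{marker}
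\[M=121121\]
and the following seven \emph{pieces}. The spaces are only for legibility.
\[
\begin{array}{c|l|c|c}
\text{piece }s&\text{entries}&\text{length of }Ms&\text{sum of }Ms\\ \hline
\pA&222&9&14\\
\pB&2222&10&16\\
\pC&222\;1\;22\;1\;222&16&26\\
\pD&222\;1\;22\;1\;22\;1\;22\;11\;2\;1\;222&25&40\\
\pDr&222\;1\;2\;11\;22\;1\;22\;1\;22\;1\;222&25&40\\
\pE&222\;1\;22\;1\;22\;1\;222&19&31\\
\#&222\;1\;22\;1\;22\;1\;22\;1\;222&22&36
\end{array}
\]
For a word $w=s_1\cdots s_m$ whose letters are pieces, put
\[e(w)=Ms_1Ms_2\cdots Ms_mM.\]
Let $\overline w$ be obtained by reversing $w$ and exchanging $\pD$ with $\pDr$. Since $\pDr$ is the reversal of $\pD$, and $M$ and all other pieces are palindromes, $e(\overline w)$ is the reversal of $e(w)$.

\begin{definition}\label{def:WQ}
Define the words
\[U=\pC\pC\pB\pA,\qquad T=U\pD U\pD U\pC,\qquad H=\pA T\pB\,\pA T\pB\,\pA T,\]
which consist of $4$, $15$ and $50$ pieces. A word $Q$ over $\{\pA,\pB,\pC,\pD,\pE\}$ is \emph{admissible} if it is square-free and $\abs Q\ge51$. For admissible $Q$, let $W_Q$ be the binary word which starts with $a$ and has code $e(H\,\#\,Q\,\#\,\overline H)$.
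\end{definition}

\begin{lemma}\label{lem:blocked}
If $Q$ is admissible, then every extension of $W_Q$ contains a cube.
\end{lemma}

\begin{lemma}\label{lem:cubefree}
If $Q$ is admissible, then $W_Q$ is cube-free.
\end{lemma}

We first deduce the theorems from these lemmas. The lemmas themselves are proved in Sections~\ref{ssec:count}, \ref{ssec:blocked} and~\ref{ssec:cubefree}.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemmas~\ref{lem:blocked} and~\ref{lem:cubefree}, each $W_Q$ is extremal cube-free. The marker occurs in $e(w)$ only where it is displayed, so different words $Q$ give different words $W_Q$. It remains to find many $Q$ with $\abs{W_Q}=n$.

Fix an infinite square-free word over $\{\pA,\pB,\pC\}$, and let $Q_j$ be its prefix of length $j$. Choose some of the $j+1$ gaps of $Q_j$ and put one letter $\pD$ or $\pE$ into each. The result is square-free: no two inserted letters are adjacent, so deleting them from a square would leave a square in $Q_j$.

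For $j\ge51$, let $n_j$ be the length of $W_Q$ when $Q$ arises from $Q_j$ by inserting $\lfloor j/2\rfloor$ copies of $\pD$. The last column of the table gives $0<n_{j+1}-n_j\le66$. So for large $n$ there is $j\ge n/70$ with $1170\le n-n_j<1236$. As $31$ and $40$ are coprime and $1170=30\cdot39$, we can write $n-n_j=31x+40y$ with integers $x,y\ge0$, and then $x+y<40$. Inserting $x$ copies of $\pE$ and $\lfloor j/2\rfloor+y$ copies of $\pD$ into distinct gaps of $Q_j$ gives an admissible $Q$ with $\abs{W_Q}=n$. For large $n$, the number of ways to do this is at least
\[\binom{j+1}{\lfloor j/2\rfloor+x+y}\ge2^{j/2}\ge2^{n/140}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:none} and~\ref{thm:nonchalant}]
Theorem~\ref{thm:none} is immediate from Lemma~\ref{lem:count}, and it implies that the sequence of nonchalant words is infinite. For convergence, it suffices to show that the number of $\beta$-free extensions of a $\beta$-free word $W$ of length $n$ tends to infinity with $n$, uniformly in $W$. Indeed, at most $km$ extensions arise from an insertion before the $m$th letter. Once all further nonchalant words have more than $km$ extensions which are $\beta$-free, their first $m$ letters never change again.

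\textbf{Case 1:} $k\ge3$. Write $\tau=\tau(W)$. Cutting $W$ just before each turning block gives $\tau+1$ factors, each of which uses at most two letters. So for some letter $c$ there is a maximal factor without $c$ of length $N\ge n/(\tau+1)$. Insert $c$ after the $i$th letter of this factor, where $0<i<N$ and $i\ne N/2$. Suppose that this creates a factor $F$ with period $p$ and length at least $3p$. Then $F$ contains a factor $cGc$ such that one of its ends is the inserted letter, $G$ has no $c$, and $\abs G\in\{i,N-i\}$. As $\abs{cGc}\le p+1$, there is a second occurrence of $cGc$ in $F$ at distance $p$. It avoids the inserted letter because $i\ne N-i$. Thus $i+1$ or $N-i+1$ is a distance between consecutive occurrences of $c$ in $W$. These distances take at most $\sqrt{2n}$ different values. Using Lemma~\ref{lem:count} as well, we see that the number of $\beta$-free extensions is at least
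\[\max\left(3+\frac{2\tau}3,\ \frac n{\tau+1}-2-2\sqrt{2n}\right).\]
The first term is large if $\tau+1\ge\sqrt n/4$, and the second is large otherwise.

\textbf{Case 2:} $k=2$. Write $\sigma=\sigma(W)$, and let $N$ be the number of blocks of length $2$. Lengthen one of them, say $cc$, and suppose that this creates a factor $F$ with least period $p$ and length at least $4p$. By Observation~\ref{obs:basic}, $F$ contains the new block $ccc$ together with a neighbouring letter $d\ne c$. Call this factor $G\in\{dccc,cccd\}$, and note that $p\ge4$. Then $F$ contains three occurrences of $G$ in arithmetic progression, one of which is the given one. The other two are present in $W$ and belong to two blocks of length at least $3$. The extension is determined by these two blocks, the word $G$, and the place of the new occurrence in the progression. So at most $6\binom\sigma2\le3\sigma^2$ of these $N$ extensions fail to be $\beta$-free, and the number of $\beta$-free extensions is at least
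\[\max(2+\sigma,\ N-3\sigma^2).\]
In a $\beta$-free word, the lengths of blocks and of alternating factors are bounded. Hence $N+\sigma$ tends to infinity with $n$, and so does this maximum.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{ssec:count}

The lemma is clear for the empty word, so let $W$ have length $n\ge1$ and $r$ blocks. Put $h=3$ in case~(i) and $h=4$ in case~(ii), so that $\beta\ge h$.

By the theorem of Fine and Wilf (see~\cite{Lothaire}), if a word has period $p$ and length at least $2p$, then its least period divides $p$. Consequently, if a word has least period $p$, then so does each of its factors of length at least $2p$. Moreover, its factors of length $p$ are \emph{primitive}, that is, they are not proper powers.

A \emph{run} of $W$ is an occurrence $\rho=W[i,j]$ of a factor which has least period $q\ge2$ and length at least $2q$, and which cannot be prolonged in $W$ in either direction with period $q$. Note that we exclude period $1$. The \emph{weight} of $\rho$ is
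\[\omega(\rho)=\lfloor\abs\rho/q\rfloor-1.\]
The following bound comes from the proof of the runs theorem in~\cite{Runs}. We repeat that short proof, since we need to keep track of the positions it uses.

\begin{lemma}\label{lem:runs}
The total weight of the runs of $W$ is at most $r-\tau(W)/3$.
\end{lemma}

\begin{proof}
Given an order $\prec$ on the alphabet, a nonempty word is \emph{$\prec$-Lyndon} if it is lexicographically smaller than all of its nonempty proper suffixes. Every primitive word has exactly one $\prec$-Lyndon rotation~\cite{Lothaire}. A $\prec$-Lyndon word of length at least $2$ has no period less than its length, begins with its smallest letter, and ends with a strictly larger letter.

Fix an order $<$ on the alphabet, and let $\rho=W[i,j]$ be a run with least period $q$. If $j<n$, let $\prec$ be whichever of $<$ and its reverse satisfies $W[j+1]\prec W[j+1-q]$. If $j=n$, let $\prec$ be $<$. Say that $\rho$ \emph{owns} a position $s$ if $i<s\le j-q+1$ and $\lambda=W[s,s+q-1]$ is $\prec$-Lyndon. There are $\abs\rho-q$ consecutive candidates for $s$, so $\rho$ owns at least $\omega(\rho)$ positions.

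For an owned position $s$, the word $\lambda$ is the longest $\prec$-Lyndon factor starting at $s$. Indeed, a longer factor either lies in $\rho$ and has period $q$, or contains position $j+1$ and is larger than its suffix starting at $s+q$. Also $W[s-1]$ equals the last letter of $\lambda$, so $W[s]\prec W[s-1]$. Hence $s$ determines $\prec$, then $\lambda$, and then $\rho$. Thus no position has two owners.

Finally, an owned position starts a block whose letter is $\prec$-smaller than the letters of both adjacent blocks, since both of these letters occur in $\lambda$. So a turning block contains no owned position if its letter lies between those of its neighbours in the order $<$. For a uniformly random order this happens to each turning block with probability $1/3$. For some order, there are therefore at most $r-\tau(W)/3$ owned positions.
\end{proof}

A run $\rho=W[i,j]$ with least period $q$ gives rise to at most three extensions of $W$. Its \emph{right insertion} puts $W[j+1-q]$ immediately after $\rho$, and its \emph{left insertion} puts $W[i-1+q]$ immediately before $\rho$. Suppose in addition that $\rho$ is both preceded and followed in $W$ by a letter $c$, and that
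\begin{equation}\label{eq:middle}
\rho=c^tuc^tuc^t,
\end{equation}
where $t\ge0$ and $u$ is a nonempty word which neither begins nor ends with $c$. Then the \emph{middle insertion} of $\rho$ replaces the central $c^t$ by $c^{t+1}$. It is unique, as the occurrence $\rho$ determines $c$, $t$ and $u$.

We set aside some extensions, chosen so that a run of weight $1$ never has to pay for all three of its insertions.

\begin{definition}
An extension of $W$ is \emph{exceptional} if one of the following holds.
\begin{enumerate}[label=(E\arabic*)]
\item It lengthens a block of length at least $h-1$.
\item We have $k\ge3$, and it splits a block by inserting the letter which immediately precedes that block.
\item We have $k=2$, and it splits a block into two equal halves.
\end{enumerate}
All other extensions are \emph{regular}.
\end{definition}

\begin{lemma}\label{lem:charge}
At most $\frac2{h-2}\sum_\rho\omega(\rho)$ regular extensions of $W$ fail to be $\beta$-free, where the sum is over all runs of $W$.
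\end{lemma}

\begin{proof}
Each regular extension $V$ which is not $\beta$-free will send a total charge of $h-2$ to runs, and each run $\rho$ will receive at most $2\omega(\rho)$.

Write $V=Xc^{t+1}Y$ as in Observation~\ref{obs:basic}. Fix a factor $F$ of $V$ of exponent at least $\beta$, and let $p$ be its least period. Then
\[F=Pc^{t+1}S\qquad\text{and}\qquad\abs F\ge hp,\]
where $P$ is a suffix of $X$ and $S$ is a prefix of $Y$. We have $p\ge2$, since otherwise $F=c^{t+1}$ and $V$ satisfies (E1).

The words $L=Pc^t$ and $R=c^tS$ are factors of $W$ with period $p$. Suppose that $\abs L\ge2p$. Then $L$ lies in a run $\rho_L$ with least period $p$. In $F$ the letter after $L$ is $c$, whereas $Y$ does not begin with $c$. So $L$ is a suffix of $\rho_L$, and $V$ is the right insertion of $\rho_L$. Likewise, if $\abs R\ge2p$, then $R$ is a prefix of a run $\rho_R$ with least period $p$ whose left insertion is $V$. We use the first of the following rules that applies.

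\textbf{Rule 1:} $\abs S<p$. Then $\abs L\ge(h-1)p$, so $\omega(\rho_L)\ge h-2$. We send $h-2$ to $\rho_L$.

\textbf{Rule 2:} $\abs P<p$. Then $\omega(\rho_R)\ge h-2$, and we send $h-2$ to $\rho_R$.

\textbf{Rule 3:} $\abs P,\abs S\ge p$. Since $F$ has period $p$ and is not a power of $c$, we can write
\begin{equation}\label{eq:F}
F=P'c^{t+1}u\,c^{t+1}\,uc^{t+1}S',
\end{equation}
where $\abs u=p-t-1\ge1$, the word $u$ neither begins nor ends with $c$, and the central block contains the inserted letter. So $W$ contains the factor $\rho$ from~\eqref{eq:middle}, with a letter $c$ on each side. This factor has period $p-1$ and length at least $2(p-1)$, and it cannot be prolonged with that period. If its least period were $1$, then $t=0$ and $\rho=uu$ would be a block, and $V$ would satisfy (E2) or (E3). Hence $\rho$ is a run and $V$ is its middle insertion. We send $1$ to $\rho$. If $h=4$, then $\abs L+\abs R\ge4p-1$, so at least one of $\rho_L$ and $\rho_R$ is defined, and we send a further $1$ to one of them.

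A run $\rho$ receives at most $\min(\omega(\rho),2)$ through each of its left and right insertions, and at most $1$ through its middle insertion. So it receives at most $2\omega(\rho)$ if $\omega(\rho)\ge3$ or if its middle insertion sends nothing. Suppose that the middle insertion sends $1$, and use the notation of Rule~3 for it. The least period $q$ of $\rho$ divides $p-1$. If $q<p-1$, then $\abs\rho\ge4q$ and $\omega(\rho)\ge3$. Otherwise $q=p-1=\abs u+t$ and $\omega(\rho)=1$, and the following claim finishes the proof.

\begin{claim}
If $q=p-1$, then $\rho$ is not charged through both its left and its right insertion.
\end{claim}

\begin{claimproof}
Suppose that it is, so that both insertions are regular. From~\eqref{eq:F} we get
\begin{equation}\label{eq:overhang}
\abs{P'}+\abs{S'}=\abs F-2p-t-1\ge(h-3)p+\abs u.
\end{equation}
Moreover, $S'$ is a prefix of a power of $uc^{t+1}$, and $P'$ is a suffix of a power of $c^{t+1}u$.

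Let $V_1$ be the right insertion of $\rho$, and let $x=u[1]$. In $V_1$, the factor $\rho$ is followed by $xcS'$. On the other hand, the repetition fixed for $V_1$ has period $q$, has length at least $hq$, and starts within $\rho$. So in $V_1$ the period of $\rho$ continues for at least $hq-\abs\rho=(h-2)q-t$ further letters. This means that $\rho$ is followed in $V_1$ by $u$, and even by $uc^tu$ if $h=4$.

Comparing the two descriptions, we find that $u[2]=c$ if $\abs u\ge2$, and that $u[i]=u[i+2]$ whenever $1\le i\le\abs u-2$ and $i\le\abs{S'}$. By symmetry, the left insertion gives the same equality whenever $1\le i\le\abs u-2$ and $\abs u-1-i\le\abs{P'}$. By~\eqref{eq:overhang}, these ranges cover all $i$ with $1\le i\le\abs u-2$. As $u$ does not end with $c$, it follows that
\[u=(xc)^jx\qquad\text{for some }j\ge0.\]

If $t=0$, then $uc=(xc)^{j+1}$ is a factor of $F$ of length $p$, and hence primitive. This gives $j=0$ and $q=1$, a contradiction. So $t\ge1$. Now $\rho$ ends with $xc^t$ and is followed in $W$ by $c$. Thus $V_1$ splits a block by inserting the letter $x$ which precedes that block. If $k\ge3$, then $V_1$ satisfies (E2), a contradiction.

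If $k=2$, then $h=4$ and~\eqref{eq:overhang} gives $\abs{P'}+\abs{S'}>2\abs u$. Since (E3) is invariant under reversal, we may assume that $\abs{S'}\ge\abs u$. Then $xcu=ucx$ is a prefix of $uc^tu$, so $t=1$. Now $uc$ is a factor of $\rho$ of length $q$, so it is primitive and $j=0$. Hence $\rho=cxcxc$, and $\rho$ is followed in $W$ by $cx$. So $V_1$ splits a block of length $2$ and satisfies (E3), again a contradiction.
\end{claimproof}

Thus every run $\rho$ receives at most $2\omega(\rho)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(i) A block of length $\ell$ accounts for at most $2(\ell-1)$ exceptional extensions. By Observation~\ref{obs:basic}, at least $2n+3-2(n-r)=2r+3$ extensions are regular. By Lemmas~\ref{lem:runs} and~\ref{lem:charge}, at most $2r-\frac23\tau(W)$ of them fail to be $\beta$-free.

(ii) The two extensions which add a new block at an end of $W$ are regular. A block of length $1$ or $2$ has a regular lengthening, and a block of length at least $3$ has at least two regular splittings. So at least $r+\sigma(W)+2$ extensions are regular. By Lemmas~\ref{lem:runs} and~\ref{lem:charge}, at most $r$ of them fail to be $\beta$-free.
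\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocked}}\label{ssec:blocked}

We first express cubes in terms of codes. Let $e$ be a code with entries in $\{1,2\}$, and let $Z$ be an occurrence of a factor in $e$, together with an even period $q\le\abs Z$. Let $p$ be the sum of any $q$ consecutive entries of $Z$. The \emph{deficit} $\delta(Z)$ is $3p$ minus the sum of the entries of $Z$. Let $\nu(Z)\in\{0,1,2\}$ be the number of entries of $e$ adjacent to $Z$. We call $Z$ \emph{cubic} if $\delta(Z)\le\nu(Z)$.

\begin{observation}\label{obs:cubic}
A binary word whose code has entries in $\{1,2\}$ contains a cube if and only if its code has a cubic factor.
\end{observation}

\begin{proof}
Given $Z$, take the blocks it describes together with one letter from each adjacent block. As $q$ is even, this factor has period $p$, and its length is $3p-\delta(Z)+\nu(Z)$. So a cubic factor gives a cube.

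Conversely, let $XXX$ be a cube. No block has length $3$, so $X$ contains both letters. The number $q$ of changes of letter in $X$, read cyclically, is positive and even. The cube contains at least $3q-1$ changes of letter. The blocks between the first and the last of them give a factor of the code with period $q$ and with $p=\abs X$. Prolong it to a maximal factor $Z$ with period $q$. An entry adjacent to $Z$ differs from the value predicted by the period, and one of these two values is $1$. So the period $p$ extends only one letter into the corresponding block. Therefore $3p\le3p-\delta(Z)+\nu(Z)$.
\end{proof}

In particular, $Z$ is cubic if $\abs Z\ge3q-1$ and $\nu(Z)=2$. Each of
\begin{equation}\label{eq:short}
1111,\qquad22222,\qquad12121,\qquad21212,\qquad(221)^522
\end{equation}
is cubic whenever it has an entry on both sides; here $q=2$ for the first four and $q=6$ for the last.

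For the rest of Section~2, fix an admissible $Q$, and put $w=H\,\#\,Q\,\#\,\overline H$ and $e=e(w)$. The word $H$ was chosen so that $e$ has three kinds of factors which narrowly fail to be cubic.

\begin{observation}\label{obs:near}
Each of the following factors of $e$ is maximal with the stated period.
\begin{enumerate}[label=\textnormal{(N\arabic*)}]
\item For each occurrence of $\pC\pC$ in $H$, the factor $21222\;e(\pC\pC)\;222$, with period $16$.
\item For each occurrence of $U\pD U\pD U$ in $H$, the factor $21121222\;e(U\pD U\pD U)\;222122122$, with period $76$.
\item The prefix $e(H)\;222$ of $e$, with period $238$.
\end{enumerate}
The factors in \textnormal{(N1)} and \textnormal{(N2)} have deficit $3$, and each is preceded by a $1$ where its period predicts a $2$. The factor in \textnormal{(N3)} has deficit $2$ and only one adjacent entry.
\end{observation}

\begin{proof}
The three periods are those of $e(\pC\pC\cdots)$, $e(U\pD U\pD\cdots)$ and $e(\pA T\pB\pA T\pB\cdots)$, and their values can be read off from the table.

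In $H$, each $\pC\pC$ is preceded by $\pA$ or $\pD$ and followed by $\pB$. Both $M\pA$ and $\pD$ end with $1\,21222$, while $\pC$ ends with $2\,21222$. The piece $\pB$ is $222\,2$, while $\pC$ begins with $222\,1$. So the factor in (N1) is maximal, and it consists of three periods except for the fourth and fifth entries of one $\pC$. These are $1$ and $2$.

Each $U\pD U\pD U$ is preceded by $\pA$ and followed by $\pC$. We have $M\pA=1\,21121222$, while $\pD$ ends with $2\,21121222$. We have $\pC=222122122\,2$, while $\pD$ begins with $222122122\,1$. So the factor in (N2) is maximal, and it consists of three periods except for the tenth and eleventh entries of one $\pD$. These are $1$ and $2$.

Finally, $H$ is followed by $\#$, which begins with $222\,1$, whereas the period predicts $\pB=222\,2$. So the factor in (N3) is maximal and lacks only one entry $2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
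Lengthening a block of length $2$ creates a cube. Every other extension changes the code in one of three ways: it replaces a $2$ by $111$, it replaces a $1$ by $2$, or it adds a $1$ at one end. In each case we find a cubic factor in the new code. New entries are underlined, and all factors from~\eqref{eq:short} that we exhibit have an entry on both sides.

\textbf{Case 1:} a $2$ is replaced by $111$. If this $2$ is adjacent to a $1$, then it is adjacent to a $1$ which is not the first or last entry of $e$, and we obtain $1111$. Otherwise it is the second or the second to last entry of a piece. As $M$ begins and ends with $121$, we obtain $1212\underline1$ or $\underline12121$.

\textbf{Case 2:} a $1$ in a piece is replaced by $2$. If it lies between $22$ and $22$, then we obtain $22\underline222$. Up to reversal, only the last three entries $1$ of $\pD=2\,(221)^4\,121\,222$ remain. From left to right, they give
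\[\underline21212,\qquad(221)^4\,\underline221\,22,\qquad2\underline2222.\]

\textbf{Case 3:} a $1$ in a marker is replaced by $2$. Every piece begins and ends with $222$. If the marker is preceded by a piece, then its first and fourth entries give $222\underline22$ and $2121\underline2$. Symmetrically, its third and sixth entries are dealt with if it is followed by a piece. Up to reversal, only the first and fourth entries of $e$ remain. Since $H$ begins with $\pA U\pD U\pD U$ and $U$ begins with $\pC\pC$, these entries immediately precede a factor of type (N2) and a factor of type (N1), respectively. By Observation~\ref{obs:near}, changing the entry to $2$ prolongs that factor and lowers its deficit to $1$. The prolonged factor still has an entry on its right, so it is cubic.

\textbf{Case 4:} a $1$ is added at one end. Up to reversal, it is added at the beginning. Then the factor (N3), whose deficit is $2$, has an entry on both sides and becomes cubic.
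\end{proof}

\subsection{Proof of Lemma~\ref{lem:cubefree}}\label{ssec:cubefree}

We use the following properties of $e$, all of which are visible from the table of pieces.
\begin{enumerate}[label=(P\arabic*)]
\item None of $1111$, $22222$, $12121$, $21212$ and $2221222$ occurs.
\item The factor $11$ occurs once in each marker, once in each $\pD$ and each $\pDr$, and nowhere else. Its occurrences are at distance at least $9$ from each other, and $M$ occurs only as a displayed marker.
\item Each $121$ is immediately preceded or followed by $1$, and each $222$ is immediately preceded or followed by $121$.
\item A factor which contains none of $11$, $121$ and $222$ has length at most $14$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cubefree}]
Suppose that $W_Q$ contains a cube. By the proof of Observation~\ref{obs:cubic}, $e$ has a cubic factor $Z$ which is maximal with its even period $q$. Since $\delta(Z)\le2$, we have $\abs Z\ge3q-2$, with equality only if the two entries missing from three full periods are both $1$. If $q=2$, then $Z$ contains one of the first four words in (P1). Hence $q\ge4$. Note that every factor of $Z$ of length less than $q$ has two occurrences in $Z$ at distance $q$.

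\begin{claim}\label{claim:marker}
$Z$ contains a marker.
\end{claim}

\begin{claimproof}
Otherwise $Z$ is a factor of $21121\,s\,12112$ for some piece $s$, so $\abs Z\le\abs s+10$.

Suppose that $Z$ contains $11$. The distances between occurrences of $11$ in $21121\,s\,12112$ are $\abs s+6$ and, if $s\in\{\pD,\pDr\}$, also $9$ and $16$. As $q$ is even, either $q=\abs s+6$, or $q=16$ and $\abs s=19$. In both cases $3q-2>\abs s+10$, a contradiction.

So $Z$ does not contain $11$. By (P3), it can contain $121$ only as a prefix or as a suffix. If it does, then $\abs Z=q+3<3q-2$, a contradiction.

So $Z$ does not contain $121$ either. By (P3), every $222$ in $Z$ has at most two entries of $Z$ on one of its sides. If $Z$ contains $222$, then $3q-2\le\abs Z\le q+7$, so $q=4$. But by (P1), no two occurrences of $222$ are at distance $4$.

Hence $Z$ contains none of $11$, $121$ and $222$, and so it is a factor of a power of $221$. Then $q$ is a multiple of $3$, so $q\ge6$ and $\abs Z\ge16$. This contradicts (P4).
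\end{claimproof}

By Claim~\ref{claim:marker} and (P2), we have $q\ge9$, so $Z$ contains two markers at distance $q$. Thus $Z$ is a factor of a power of a word $Ms_1\cdots Ms_m$ of length $q$, where $s_1,\dots,s_m$ are pieces. In the two-sided infinite repetition of this word, any $3q$ consecutive positions contain the starts of exactly $3m$ markers, and these starts are at least $9$ apart. There are at least $3q-7$ positions in $Z$ at which a factor of length $6$ can start. So $Z$ contains at least $3m-1$ markers. Let $z$ be the factor of $w$ formed by the pieces between the first and the last marker of $Z$. Then
\[z\text{ has period }m\qquad\text{and}\qquad\abs z\ge3m-2.\]
We show that $Z$ is, up to reversal, one of the factors in Observation~\ref{obs:near}. None of them is cubic, so this will finish the proof.

\textbf{Case 1:} $m=1$. Write $s=s_1$. As $q=\abs s+6$ is even, we have $s\in\{\pB,\pC,\#\}$. By inspection, such an $s$ is neither a prefix of $s'M$ nor a suffix of $Ms'$ for any piece $s'\ne s$. If $z=s$, then the neighbours of $z$ in $w$ differ from $s$ by the maximality of $Z$. So $Z$ extends $MsM$ by fewer than $\abs s$ entries on each side, and $\abs Z\le3\abs s+10=3q-8$, a contradiction. Hence $z$ contains $ss$. The only repeated adjacent pieces in $w$ are the occurrences of $\pC\pC$ in $H$ and $\overline H$. So $Z$ is of type (N1), up to reversal.

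\textbf{Case 2:} $m\ge2$. Then $\abs z\ge2m$, so each piece in $z$ has a copy in $z$ at distance $m$. If $z$ contains $\#$, then $m=\abs Q+1$ and $\abs z\ge3\abs Q+1>\abs Q+102=\abs w$, which is impossible. Also $z$ is not a factor of the square-free word $Q$. Up to reversal, $z$ is therefore a factor of
\[H=\pA\,U\pD U\pD U\,\pC\pB\pA\,U\pD U\pD U\,\pC\pB\pA\,U\pD U\pD U\,\pC.\]
In particular $3m-2\le50$, so $m\le17$.

\textbf{Subcase 2A:} $z$ does not contain $\pD$. Then $z$ is a factor of $U\pC\pB\pA U=\pC\pC\pB\pA\pC\pB\pA\pC\pC\pB\pA$, so $m\le4$. This word has no factor of length $4$ with period $2$, and none of length $10$ with period $4$. Its only factor of length at least $7$ with period $3$ is $\pC\pB\pA\pC\pB\pA\pC$. For this factor, $q=16+10+9$ is odd, a contradiction.

\textbf{Subcase 2B:} $z$ contains $\pD$. The piece $\pD$ occurs in $H$ at positions $6$, $11$, $23$, $28$, $40$ and $45$, so $m\in\{5,12,17\}$. If $m=12$, then $\abs z\ge34$, so $z$ contains the positions $23$ and $28$ and at least one of the positions $16$ and $35$. This is impossible, as $H[16]\ne H[28]$ and $H[35]\ne H[23]$. If $m=5$, then $Z$ is of type (N2) by maximality. If $m=17$, then it is of type (N3).
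\end{proof}

\section{Concluding remarks}

Among integer exponents, the existence of extremal words is now undecided only for squares over four letters, where Grytczuk, Kordulewski, and Niewiadomski~\cite{GKN} conjecture that there are none. Our argument does not reach this case. It relies on the fact that an insertion can create a cube only next to or inside a square which is already present, and a square-free word has no runs to charge.

Some non-integer exponents also remain. Over two letters we leave open the ranges $8/3<\beta<3$ and $3<\beta<4$, and over three letters the range $2<\beta<3$.

\begin{question}
Is $3$ the largest $\beta$ for which there is an extremal $\beta$-free binary word?
\end{question}

We also do not know whether the sequence of cube-free nonchalant binary words is infinite, as asked in~\cite{GKP}. By Theorem~\ref{thm:exist}, a proof would have to use more about these words than their cube-freeness.

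Finally, we comment on general patterns. A \emph{pattern} is a word whose letters are variables, and a word contains it if some factor arises by substituting nonempty words for the variables. Let $\mu(\Pi)$ be the least size of an alphabet over which arbitrarily long words avoid the pattern $\Pi$. It is conjectured in~\cite{GKP} that, whenever $\mu(\Pi)$ is finite, there is no extremal $\Pi$-free word over $\mu(\Pi)+1$ letters. Theorem~\ref{thm:none} proves this for all powers $\Pi=x^m$ with $m\ge3$. In full generality, however, the conjecture is false.

\begin{observation}
The pattern $\Pi=x\,y_1\cdots y_{12}\,xx\,z_1\cdots z_{12}\,x$ has $\mu(\Pi)=3$, and the word $W=(111222333444)^3$ is extremal $\Pi$-free over $\{1,2,3,4\}$.
\end{observation}

\begin{proof}
Square-free words avoid $\Pi$. Every binary word of length $4$ contains a square, so a long binary word contains three widely separated copies of one square, and hence contains $\Pi$. Thus $\mu(\Pi)=3$.

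An occurrence of $\Pi$ requires two equal letters at distance at least $27$, so $W$ avoids $\Pi$. For a letter $c$, put $f=3c-2$. Then $c$ occurs in $W$ at the positions $f$, $f+12$, $f+13$, $f+14$ and $f+26$. Inserting any letter after position $g$ creates an occurrence of $\Pi$ with $x=c$ if $f\le g\le f+11$ or $f+14\le g\le f+25$. The letters $c=1$ and $c=4$ cover all $g$ with $1\le g\le35$. Adding a letter $c$ at either end of $W$ also creates an occurrence with $x=c$.
\end{proof}

This example depends on variables which occur only once, so the conjecture may still hold for patterns in which every variable occurs at least twice.

\end{document}
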